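\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}

\title{Short Menus, Square-Root Loss:\\ Optimal Exponents for Matching under Independent Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local sparsification, each request in a stochastic bipartite matching
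instance sees only its own neighborhood and forwards a menu of at most $k$
edges to a coordinator. Ahmadian, Cohen and Roghani showed that, under
independent arrivals, menus of size doubly exponential in $1/\eps$ preserve a
$(1-\eps)$ fraction of the expected maximum matching. They conjectured that
size $O(1/\eps)$ is enough.

We disprove this conjecture and determine the correct exponent. Menus of size
$O(\eps^{-2}\log(1/\eps))$ suffice for every instance, and some instances
require size $\eps^{-2+o(1)}$. For the class of menus sampled from the edge
marginals of a benchmark matching, to which the earlier theorem applies, the
exponent is three: size $O(\eps^{-3}\log(1/\eps))$ always suffices, and the
standard simulation rule can require $\eps^{-3+o(1)}$.

The upper bounds summarize a realization by a short description and then use
concentration to remove the dependence on that realization. The lower bounds
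let the fluctuations of independent arrivals select one of the induced
matchings of a Ruzsa--Szemer\'edi graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A dispatcher that assigns many requests at once may be unable to inspect every
compatible pair of a request and a resource. It can instead ask each request
for a shortlist and optimize over the shortlists. Ahmadian, Cohen and
Roghani~\cite{ACR26a} formalized this as \emph{local sparsification}. A request
learns which resources it can use and keeps a \emph{menu} of at most $k$ of
them. It knows the distribution of the other requests but not their
realization. The dispatcher then finds a maximum matching among the kept edges.

When requests are independent, the same authors proved in~\cite{ACR26b} that
\[
 k=\exp\exp\bigl(O(\eps^{-1}\log(1/\eps))\bigr)
\]
suffices to preserve a $(1-\eps)$ fraction of the expected optimum, whatever
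the size of the instance. They also gave instances on which every rule loses an
$\Omega(1/k)$ fraction, and conjectured that this is the worst case.

\begin{question}[The price of short menus]\label{q:rate}
Under independent vertex arrivals, what fraction of the expected maximum
matching must menus of size $k$ lose in the worst case? Is it $\Theta(1/k)$?
\end{question}

\paragraph{Our results.}
The conjectured rate is false, and the true rate is $k^{-1/2+o(1)}$.

\begin{theorem}[Informal; see Theorem~\ref{thm:optimal}]
Every instance with independent arrivals has a menu rule of size
$O(\eps^{-2}\log(1/\eps))$ that preserves a $(1-\eps)$ fraction of the expected
maximum matching. On some instances every such rule has size at least
$\eps^{-2}e^{-O(\sqrt{\log(1/\eps)})}$.
\end{theorem}

The lower bound needs only the simplest form of the model, in which every
request has a fixed neighborhood and is independently present or absent.

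The theorem of~\cite{ACR26b} covers every rule that samples edges according to
the marginals of a benchmark matching. We determine the exponent for this class
as well, under the same hypotheses.

\begin{theorem}[Informal; see Theorem~\ref{thm:derived}]
Every benchmark-derived menu rule of size $k\ge C\eps^{-3}\log(1/\eps)$
preserves a $(1-\eps)$ fraction of the benchmark's value. The rule that keeps a
request's partners in $k$ simulated maximum matchings can require
$k\ge\eps^{-3}e^{-O(\sqrt{\log(1/\eps)})}$.
\end{theorem}

Simulation alone is therefore polynomially worse than the best rule. Our rule
adds one step to it. We label the resources by congestion, using one training
realization. Each request then keeps its least congested options and samples
the others with probability inversely proportional to their rank. In both
theorems a subpolynomial factor between the bounds remains open.

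\paragraph{Related work.}
To our knowledge, the bounds of~\cite{ACR26b} were the best known for general
instances of this model. We take from that paper the model, the notion of a
benchmark-derived rule, and the use of hubs and dedicated arrivals in lower
bounds.

In the neighboring problem of stochastic matching with few queries, edges are
realized independently with probability $p$, and a subgraph is fixed before any
edge is seen. After~\cite{BDH20,ABGR25}, Behnezhad~\cite{Beh26} recently
obtained a $(1-\eps)$-approximation there with degree
$O(\eps^{-2}p^{-1}+\eps^{-3})$, together with a lower bound of
$\Omega(\eps^{-1}p^{-1})$. His main tool is a bound on the total covariance of
the matched-vertex indicators. It may well adapt to give a polynomial bound for
menus, but we do not use it. Our lower bound shows that no analysis of the
simulation rule for menus can beat the exponent three.

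The closest precedent for our upper bounds is the work of van den Brand et
al.~\cite{BGP+26} on stochastic vertex cover. They describe an adaptive
solution by a small seed, and use concentration and a union bound over seeds to
replace it by a nonadaptive one. We follow this plan twice. For derived menus,
the seed comes from the container method of Kleitman and Winston~\cite{KW82};
see~\cite{Nen24,Set25} for containers of sparse sets. For our own rule, it comes
from the product-form matchings of Agrawal, Zadimoghaddam and
Mirrokni~\cite{AZM18}, whose weights are known to be learnable in related
settings~\cite{LMRX21}. We compress these weights by an argument modeled on
greedy set cover~\cite{Chv79}.

Ruzsa--Szemer\'edi graphs~\cite{RS78} are a standard obstruction to sparsifying
matchings when an adversary chooses the input~\cite{GKK12}. We use a variant of
the geometric construction of Alon, Moitra and Sudakov~\cite{AMS12}, which
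builds on Behrend's~\cite{Beh46}. Our contribution to the lower bound is a way
for independent arrivals to play the adversary.

\paragraph{Proof ideas.}
The matching number of an instance of size $n$ fluctuates by $O(\sqrt n)$ and
has Poisson-type tails. Consequently, about $\eps^2n$ bits of advice about the
realization are worth only about $\eps n$ matching edges. We show that so
little advice is enough to choose good menus of size roughly $\eps^{-2}$.

Conversely, a fluctuation of size $\sqrt n$ can block or release about
$\sqrt n$ requests together. We arrange for the fluctuations to decide which of
many nearly disjoint sets of edges will be needed. The affected requests must
then keep nearly $n$ edges each to avoid a loss of nearly $\sqrt n$.
Section~\ref{sec:main} states the theorems and outlines the proofs, which are
given in full in the appendices.

\section{Product-arrival model}\label{sec:model}

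We use the definitions of~\cite{ACR26b}. Logarithms are natural unless a base is
shown, and $\nu(G)$ is the size of a maximum matching of $G$.

\begin{definition}[Product-arrival instance]
An instance has a finite set $V$ of \emph{resources} and $n$ \emph{requests}.
Request $i$ independently draws $T_i$ from a distribution $p_i$ with finite
support, and is joined to the resources in $\Gamma_i(T_i)\subseteq V$. The
resulting bipartite graph is $\G=\G(T)$. A pair $(i,t)$ with $p_i(t)>0$ is a
\emph{state}. The instance has \emph{independent presence} if each request is
either absent, with empty neighborhood, or present with one fixed neighborhood.
\end{definition}

\paragraph{Menus.}
A \emph{menu rule of size $k$} gives each state $(i,t)$ a distribution
$\mathcal D_{it}$ on subsets of $\Gamma_i(t)$ with at most $k$ elements. The
requests draw $S_i\sim\mathcal D_{iT_i}$ with independent private randomness,
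and the \emph{retained graph} $H$ joins $i$ to $S_i$. The \emph{value} of the
rule is $\E\nu(H)$. Put
\[
 \alpha^\star(k):=\inf_{\text{instances}}\ \sup_{\text{rules of size }k}\
 \frac{\E\nu(H)}{\E\nu(\G)},
\]
where the infimum is over instances with $\E\nu(\G)>0$.

\paragraph{Benchmarks.}
A \emph{benchmark} is a possibly randomized matching $M^\star$ of $\G$, whose
randomness is independent of the arrivals and of the menu randomness. Write
\[
 z_{itv}:=\Pr[(i,v)\in M^\star\mid T_i=t],\qquad
 Z:=\E|M^\star|=\sum_{i,t,v}p_i(t)z_{itv}.
\]

\begin{definition}[Benchmark-derived rule]
A rule of size $k$ is \emph{derived from $M^\star$} if, for each state $(i,t)$
and $S\sim\mathcal D_{it}$,
\begin{itemize}
\item[(D1)] $\Pr[v\notin S]\le e^{-kz_{itv}}$ for every $v$, and
\item[(D2)] the indicators $\one\{v\in S\}$ have pairwise nonpositive
covariances.
\end{itemize}
\end{definition}

The \emph{simulation rule} runs $M^\star$ on $k$ independent realizations
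conditioned on $T_i=t$ and keeps the partners of $i$. It misses $v$ with
probability $(1-z_{itv})^k$. It misses two distinct resources $u,v$ with
probability $(1-z_{itu}-z_{itv})^k\le(1-z_{itu})^k(1-z_{itv})^k$. Hence it is
derived from $M^\star$. VarOpt sampling is another example~\cite{ACR26b}.

\section{Main theorems and proof roadmap}\label{sec:main}

\begin{theorem}[Optimal menus]\label{thm:optimal}
There is a universal constant $C$ such that, for every $k\ge2$,
\[
 k^{-1/2}e^{-C\sqrt{\log k}}\ \le\ 1-\alpha^\star(k)\ \le\
 C\sqrt{\frac{\log k}{k}}.
\]
The lower bound holds already for instances with independent presence.
\end{theorem}

\begin{theorem}[Benchmark-derived menus]\label{thm:derived}
Let $k\ge2$.
\begin{itemize}
\item[(a)] For every instance, every benchmark $M^\star$, and every rule of size
$k$ derived from $M^\star$,
\[
 \E\nu(H)\ge\Bigl(1-40\Bigl(\frac{\log k}{k}\Bigr)^{1/3}\Bigr)\E|M^\star|.
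\]
\item[(b)] For a universal constant $C$, there are an instance with independent
presence and a maximum-matching benchmark on which the simulation rule of size
$k$ has
\[
 \E\nu(H)\le\bigl(1-k^{-1/3}e^{-C\sqrt{\log k}}\bigr)\E\nu(\G).
\]
\end{itemize}
\end{theorem}

The rest of this section is an informal guide to the proofs.

\subsection{Pairs left uncovered by a sampled graph.}
Let $U$ and $D$ be the requests and resources outside a canonical minimum vertex
cover of $H$. No edge of $H$ joins $U$ to $D$. We show more: the inclusion
probabilities of all pairs in $U\times D$ sum to at most $6\,\E\nu(H)$ in
expectation (Lemma~\ref{lem:uncovered}). The proof studies how the cover changes
when one request is added. It needs only (D2), and both upper bounds use it.

\subsection{Containers for derived menus.}
The cover of $H$ would nearly cover $\G$ if few benchmark edges joined $U$ to
$D$. The difficulty is that $U$ and $D$ are correlated with the benchmark.

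With $\eta\approx k^{-1/3}$, we approximately enclose $(U,D)$ in a
\emph{container}, which consists of a set of states and a set of resources. Only
$O(\eta Z)$ unretained benchmark mass lies inside it, and it is described by
$O(\eta^2Z)$ bits. Deleting the unretained edges of a fixed container costs
$O(\eta Z)$ in expectation. By concentration, the same is true of the container
chosen from the realization. The cover of $H$ nearly covers the graph that
remains (Appendix~\ref{app:derived}).

\subsection{Rank menus from one training realization.}
We first apply the simulation rule to reduce all degrees to
$\mathrm{poly}(1/\eps)$. A realization has a near-maximum fractional matching of
the form $y_{iv}=a_ib_v$. We greedily select requests that have more than
$s\approx\eps^{-2}$ unlabeled neighbors, and give those neighbors a common
label. This selects $O(Z/s)$ requests. The labels rank each neighborhood, and
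beyond rank $s$ the value $y_{iv}$ is, on average, at most a constant divided by
the rank of $v$.

Sampling by inverse rank therefore preserves $y$. The labels are determined by
the few selected requests, so they also work on a fresh realization
(Appendix~\ref{app:rank}).

\subsection{Switches that select an induced matching.}
A group of $W$ resources with $\mathrm{Bin}(2W,1/2)$ requests is typically
overloaded or underloaded by about $\sqrt W$. It acts as a random bit that can
redirect that many other requests. A few such \emph{switches} display a random
vector $\bx$. Redirected requests fill pools of prescribed capacities, and this
implements linear threshold tests on $\bx$.

We use the tests to decide which hubs need a resource and which classes of
resources remain open. Up to factors $N^{o(1)}$, there are $N$ hubs and $N$
classes of $N$ resources each. A hub can be helped only by the one class
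selected by $\bx$, and that class has about one vacant resource. The hub thus
needs about $N^2$ edges. The loss at stake is about $N$, in an instance of size
about $N^2$ (Appendix~\ref{app:lower}).

\section{Conclusion}

The menu size needed for a $(1-\eps)$ guarantee under independent arrivals is
$\eps^{-2+o(1)}$. For a guarantee that holds for all benchmark-derived rules, it
is $\eps^{-3+o(1)}$.

We have not determined the subpolynomial factors. The factor
$e^{-O(\sqrt{\log k})}$ in the lower bounds is of the same kind as the loss in
Behrend's construction, and the logarithms in the upper bounds might be
removable. Theorem~\ref{thm:derived}(b) concerns the simulation rule. We do not
know whether VarOpt sampling, which uses its whole budget, has a better
exponent.

\appendix

\section{Covers and concentration}\label{app:tools}

We use K\H onig's theorem and two further published results.

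\begin{lemma}[Self-bounding functions {\cite[Theorem 6.12]{BLM13}}]
\label{lem:selfbound}
Let $f\ge0$ be a function of independent variables $\xi_1,\dots,\xi_n$. Suppose
there are functions $f_i$, not depending on $\xi_i$, with $0\le f-f_i\le1$ and
$\sum_i(f-f_i)\le f$. Then $\E e^{\theta f}\le\exp((e^\theta-1)\E f)$ for every
real $\theta$.
\end{lemma}

\begin{lemma}[Dependent rounding \cite{Sri01}]\label{lem:rounding}
For every $\pi\in[0,1]^V$ there is a random set $S\subseteq V$ such that
$\Pr[v\in S]=\pi_v$ for all $v$, $|S|\le\lceil\sum_v\pi_v\rceil$, and the
inclusion indicators have pairwise nonpositive covariances.
\end{lemma}

Deleting a request lowers $\nu$ by at most one, and can lower it only if a fixed
maximum matching uses that request. Thus
\begin{equation}\label{eq:essential}
 \sum_i\bigl(\nu(G)-\nu(G-i)\bigr)\le\nu(G).
\end{equation}
By Lemma~\ref{lem:selfbound}, any random graph $G$ whose requests have
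independent neighborhoods satisfies
\begin{equation}\label{eq:mgf}
 \E e^{\theta\nu(G)}\le\exp\bigl((e^\theta-1)\E\nu(G)\bigr)
 \qquad(\theta\in\mathbb R).
\end{equation}

\paragraph{The canonical cover.}
For a graph $H$ with request neighborhoods $S_i$, and for $A\subseteq V$, let
\[
 c_H(A):=|A|+|\{i:S_i\not\subseteq A\}|.
\]
This function is submodular, and its minimum is $\nu(H)$ by K\H onig's theorem.
Its minimizers are closed under union. Let $A(H)$ be the largest one, and put
\[
 D:=V\setminus A(H),\qquad U:=\{i:S_i\cap D=\varnothing\}.
\]
The vertices outside $U\cup D$ form a minimum vertex cover of $H$. In
particular, $|V\setminus D|\le\nu(H)$. Write $D_{-i}:=V\setminus A(H-i)$.

\begin{lemma}[Adding one request]\label{lem:add}
There is a partition of $D_{-i}$, depending only on $H-i$, such that the
following hold for every choice of $S_i$.
\begin{itemize}
\item[(i)] $D\subseteq D_{-i}$, and
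$\nu(H)-\nu(H-i)=\one\{S_i\cap D_{-i}\ne\varnothing\}$.
\item[(ii)] If $i\in U$ and $S_i$ meets $D_{-i}$, then $D=D_{-i}\setminus P$ for
some part $P$, and so $S_i\cap D_{-i}\subseteq P$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $c_0=c_{H-i}$, $\nu_0=\nu(H-i)$ and $A_0=A(H-i)$, so that
$c_H(A)=c_0(A)+\one\{S_i\not\subseteq A\}$. If $S_i\subseteq A_0$, then
$\nu(H)=\nu_0$ and $A(H)=A_0$. Otherwise no minimizer of $c_0$ contains $S_i$.
Then $\nu(H)=\nu_0+1=c_H(A_0)$, so $A(H)\supseteq A_0$. This proves (i).

Every strict superset of $A_0$ has $c_0\ge\nu_0+1$. Let $\mathcal F$ be the
family of those with $c_0=\nu_0+1$. If $A,A'\in\mathcal F$ and
$A\cap A'\ne A_0$, submodularity gives $A\cup A'\in\mathcal F$. Hence the sets
$A\setminus A_0$, for inclusion-maximal $A\in\mathcal F$, are disjoint. Complete
them to a partition of $D_{-i}$ by adding singletons.

Under the hypothesis of (ii), we have $S_i\subseteq A(H)$ and
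$\nu(H)=\nu_0+1$, so $A(H)\in\mathcal F$. Any larger member of $\mathcal F$
would also minimize $c_H$. Therefore $A(H)$ is maximal in $\mathcal F$.
\end{proof}

For weights indexed by resources, we write $\pi_i(B):=\sum_{v\in B}\pi_{iv}$,
and similarly for other symbols. Suppose $S_i$ has inclusion probabilities
$\pi_{iv}$ and satisfies (D2). Then
$\E|S_i\cap B|^2\le\pi_i(B)+\pi_i(B)^2$, and the second-moment inequality gives
\begin{equation}\label{eq:hit}
 \Pr[S_i\cap B\ne\varnothing]\ge\frac{\pi_i(B)}{1+\pi_i(B)}
 \qquad\text{for every fixed }B\subseteq V.
\end{equation}

The next lemma plays the role that the sampling lemma of Karger, Klein and
Tarjan~\cite{KKT95} plays for spanning forests.

\begin{lemma}[Uncovered pairs]\label{lem:uncovered}
Let $S_1,\dots,S_n$ be independent random sets, each satisfying (D2), and let
$\pi_{iv}=\Pr[v\in S_i]$. Then
\[
 \E\sum_{i\in U}\pi_i(D)\le6\,\E\nu(H).
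\]
\end{lemma}

\begin{proof}
Fix $i$ and condition on $H-i$. Put $\mu=\pi_i(D_{-i})$ and
$X=\one\{i\in U\}\pi_i(D)$, so $X\le\mu$. We claim that $\E X\le6\mu/(1+\mu)$.
This is clear if $\mu=0$, so assume $\mu>0$ and use the partition of
Lemma~\ref{lem:add}.

Suppose some part $P$ has $\pi_i(P)\ge\mu/3$, and put
$\mu'=\pi_i(D_{-i}\setminus P)$. If $i\in U$, then either $S_i$ misses $P$, or
$D=D_{-i}\setminus P$ and $S_i$ misses this set. By \eqref{eq:hit},
\[
 \E X\le\frac{\mu}{1+\mu/3}+\frac{\mu'}{1+\mu'}\le\frac{4\mu}{1+\mu}.
\]
Otherwise the parts can be divided into two groups, each of weight at least
$\mu/3$. If $i\in U$, then $S_i$ misses one of the groups. Hence
$\E X\le2\mu/(1+\mu/3)\le6\mu/(1+\mu)$, which proves the claim.

By \eqref{eq:hit} and Lemma~\ref{lem:add}(i), $\mu/(1+\mu)$ is at most the
conditional expectation of $\nu(H)-\nu(H-i)$. Average over $H-i$, sum over $i$,
and apply \eqref{eq:essential}.
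\end{proof}

\section{Containers for derived menus}\label{app:derived}

We prove Theorem~\ref{thm:derived}(a). Put
\[
 \eta:=\Bigl(\frac{\log k}{k}\Bigr)^{1/3},\qquad \rho:=\frac1{k\eta}.
\]
We may assume that $\eta\le1/40$ and $\E\nu(H)\le Z$, since otherwise there is
nothing to prove. Then $\log k\ge1$, so $\rho\log k=\eta^2$, $\rho\le\eta^2$ and
$1/k\le\eta^2$. Let $U,D$ be the sets defined by the canonical cover of $H$.

\subsection{Weights of unretained edges}

Define
\[
 w_{itv}:=kz_{itv}e^{-kz_{itv}}.
\]
Since $ye^{-y}\le1-e^{-y}$ for $y\ge0$, (D1) gives
$w_{itv}\le\Pr[v\in S_i\mid T_i=t]\le1$. For a set $X$ of states and a set
$B\subseteq V$, write
\[
 \bar w(X,B):=\sum_{(i,t)\in X}p_i(t)w_{it}(B),\qquad
 \Psi(B):=\sum_{i,t}p_i(t)\min\{2,w_{it}(B)\}.
\]
Let $m_v:=\sum_{i,t}p_i(t)w_{itv}$, so that $\sum_vm_v\le kZ$. Split the
resources into
\[
 V_0:=\{v:m_v\le1/k\},\qquad V_1:=V\setminus V_0,
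 \qquad\text{and note that }|V_1|\le k^2Z.
\]

\begin{lemma}\label{lem:weights}
We have $\E\Psi(D)\le3Z$ and $\E\sum_{i\in U}w_{iT_i}(D\cup V_0)\le8Z$.
\end{lemma}

\begin{proof}
The set $D_{-i}$ contains $D$ and is independent of $(T_i,S_i)$. Using
$\min\{2,y\}\le3y/(1+y)$ and \eqref{eq:hit} in each state, we get
\[
 \E\sum_tp_i(t)\min\{2,w_{it}(D)\}\le3\Pr[S_i\cap D_{-i}\ne\varnothing].
\]
Lemma~\ref{lem:add}(i) and \eqref{eq:essential} now give the first bound.

Lemma~\ref{lem:uncovered}, applied conditionally on $T$, gives
$\E\sum_{i\in U}w_{iT_i}(D)\le6Z$. It remains to account for $V_0\setminus D$,
which has at most $\nu(H)$ elements. Bonferroni's inequality gives
$\sum_ia_i\le1+\sum_{i<j}a_ia_j$ for $a_i\in[0,1]$. By independence of the
arrivals,
\[
 \E\sum_{v\in V_0\setminus D}\sum_iw_{iT_iv}
 \le\E\nu(H)+\sum_{v\in V_0}\frac{m_v^2}{2}\le Z+\frac Z2. \qedhere
\]
\end{proof}

\subsection{Constructing the container}

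A set $F\subseteq V$, called a \emph{fingerprint}, defines the container
\[
 X_F:=\{(i,t):w_{it}(F)<1\},\qquad
 Y_F:=\{v:\bar w(X_F,\{v\})<k\eta\}.
\]
As $F$ grows, $X_F$ shrinks and $Y_F$ grows. Both depend only on $F$ and on the
fixed data of the instance and benchmark.

Let $R\subseteq V$ contain each resource independently with probability $\rho$,
independently of the arrivals and menus.

\begin{lemma}[Container]\label{lem:container}
There is a random fingerprint $F$ with $F\triangle R\subseteq V_1$ such that
\begin{itemize}
\item[(i)] $\E|F\triangle R|\le4\rho Z$;
\item[(ii)] $\E\bigl[|D\setminus Y_F|+|\{i\in U:(i,T_i)\notin X_F\}|\bigr]
\le19\eta Z$;
\item[(iii)] $\E\,\bar w(X_F,Y_F)\le4k\eta Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $F_1=\varnothing$ and scan $D$ in a fixed order. Call the current
resource $v$ a \emph{candidate} if $v\notin Y_{F_1}$ for the current set $F_1$.
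Add each candidate to $F_1$ with probability $\eta$, using a fresh coin. At the
end, put
\[
 F:=F_1\cup\bigl(R\cap(D\cup V_0)\bigr).
\]
A candidate has $m_v\ge k\eta>1/k$, so it lies in $V_1$. Thus
$F\triangle R\subseteq F_1\cup((R\cap V_1)\setminus D)\subseteq V_1$.

\emph{Size.}
A state in $X_{F_1}$ has $w_{it}(F_1)<1$, and every single weight is at most one.
Adding a candidate $v$ therefore raises $\Psi(F_1)$ by at least
$\bar w(X_{F_1},\{v\})\ge k\eta$. Since $F_1\subseteq D$, we get
\[
 \E|F_1|\le\frac{\E\Psi(D)}{k\eta}\le3\rho Z.
\]
Also $\E|R\setminus D|\le\rho Z$. This proves (i).

\emph{Vertices outside the container.}
By monotonicity, every element of $D\setminus Y_F$ was a candidate. The expected
number of candidates is $\E|F_1|/\eta\le3\eta Z$. Next,
\[
 |\{i\in U:(i,T_i)\notin X_F\}|\le\sum_{i\in U}w_{iT_i}(F).
\]
Given $T$ and $H$, the set $F$ is contained in $D\cup V_0$ and includes each
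element with probability at most $\eta+\rho\le2\eta$. By
Lemma~\ref{lem:weights}, the last sum has expectation at most $16\eta Z$. This
proves (ii).

\emph{Weight inside the container.}
The definition of $Y_F$ gives
\[
 \bar w(X_F,Y_F)\le k\eta\,|V\setminus D|+\bar w(X_F,D).
\]
The first term has expectation at most $k\eta Z$. For the second, condition on
$T$ and $H$, fix a state, and put $y=w_{it}(D)$. Since $F\supseteq R\cap D$ and
$1-e^{-a}\ge a/2$ on $[0,1]$,
\[
 \Pr[(i,t)\in X_F]\le e\,\E e^{-w_{it}(R\cap D)}\le e^{1-\rho y/2}.
\]
The function $ye^{1-\rho y/2}$ is at most $2/\rho$. Hence
\[
 y\Pr[(i,t)\in X_F]\le\min\{y,2/\rho\}\le\rho^{-1}\min\{y,2\}.
\]
Summing over states gives $\E\,\bar w(X_F,D)\le\E\Psi(D)/\rho\le3k\eta Z$, which
proves (iii).
\end{proof}

\subsection{Completing the proof}

For a fixed $B\subseteq V$, obtain $\G_B$ from $\G$ by deleting every edge
$(i,v)$ for which
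\[
 (i,T_i)\in X_B,\qquad v\in Y_B,\qquad v\notin S_i.
\]
The requests of $\G_B$ have independent neighborhoods. Let
$\mu(B):=\E\nu(\G_B)$. Given $T_i$, the menu $S_i$ is independent of $M^\star$.
So (D1) gives
\[
 \Pr[T_i=t,\ (i,v)\in M^\star,\ v\notin S_i]\le p_i(t)w_{itv}/k.
\]
Restricting $M^\star$ to $\G_B$ shows that $\mu(B)\ge Z-\bar w(X_B,Y_B)/k$.
Evaluating this deterministic inequality at the random fingerprint, we obtain
\begin{equation}\label{eq:muF}
 \E\mu(F)\ge(1-4\eta)Z.
\end{equation}

We now account for the dependence of $F$ on the realization. Condition on $R$,
and apply \eqref{eq:mgf} with $\theta=-\eta$ to each fixed $B$:
\[
 \E\sum_{B:\,B\triangle R\subseteq V_1}k^{-3|B\triangle R|}
 \exp\bigl((1-e^{-\eta})\mu(B)-\eta\nu(\G_B)\bigr)
 \le(1+k^{-3})^{|V_1|}\le e^{Z/k}.
\]
Keep only the term $B=F$, average over $R$, and use Jensen's inequality. This
gives
\[
 \eta\,\E\nu(\G_F)\ge(1-e^{-\eta})\E\mu(F)-3\log k\cdot\E|F\triangle R|-Z/k.
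\]
By \eqref{eq:muF}, Lemma~\ref{lem:container}(i) and $\rho\log k=\eta^2$,
\[
 \E\nu(\G_F)\ge(1-\eta/2)(1-4\eta)Z-12\eta Z-\eta Z\ge(1-18\eta)Z.
\]

Finally, consider an edge $(i,v)$ of $\G_F$ with $i\in U$ and $v\in D$. It is
not in $H$, yet it was not deleted. So $(i,T_i)\notin X_F$ or $v\notin Y_F$. The
canonical cover of $H$, together with the vertices counted in
Lemma~\ref{lem:container}(ii), therefore covers $\G_F$. Hence
\[
 \E\nu(H)\ge\E\nu(\G_F)-19\eta Z\ge(1-37\eta)Z,
\]
which proves Theorem~\ref{thm:derived}(a). \qed

\section{Rank menus}\label{app:rank}

In this appendix $Z:=\E\nu(\G)$. We first treat sparse instances and then reduce
the general case to them.

\begin{proposition}[One training realization]\label{prop:rank}
Let $0<\eta\le1/2$ and $\Delta\ge2$. Suppose that every neighborhood has at most
$\Delta$ elements and that $\E|E(\G)|\le\Delta Z$. From one realization one can
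construct a menu rule of size $O(\eta^{-2}\log(\Delta/\eta))$ whose value,
averaged over that realization, is at least $(1-12\eta)Z$.
\end{proposition}

Fix the parameters
\[
 L:=\lceil\eta^{-1}\log_2\Delta\rceil,\qquad
 q:=\frac{\eta^2}{2L\Delta},\qquad
 s:=\lceil\eta^{-2}\log(1/q)\rceil.
\]
Then $s\ge\eta^{-2}$, $s\ge\eta^{-2}\log\Delta$, and
$s=O(\eta^{-2}\log(\Delta/\eta))$.

\subsection{The rule}

A \emph{record} is a set $Q$ of triples $(i,t,\ell)$ with distinct requests $i$,
where $(i,t)$ is a state with $\Gamma_i(t)\ne\varnothing$ and
$\ell\in\{1,\dots,2L\}$. It labels the resources by
\[
 h(v):=\max\{\ell:(i,t,\ell)\in Q,\ v\in\Gamma_i(t)\},
\]
where the maximum of the empty set is $0$. For any state $(i,t)$ and
$v\in\Gamma_i(t)$, define the rank and the inclusion probability
\[
 r_{it}(v):=|\{u\in\Gamma_i(t):h(u)\le h(v)\}|,\qquad
 \pi_{itv}:=
 \begin{cases}
 1,&r_{it}(v)\le s,\\
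 1/(\eta^2r_{it}(v)),&r_{it}(v)>s.
 \end{cases}
\]
When a neighborhood is sorted by label, its $j$th element has rank at least $j$.
Hence $\sum_v\pi_{itv}\le s+\eta^{-2}\log\Delta\le2s$. Lemma~\ref{lem:rounding}
gives a menu rule of size $2s$ with these inclusion probabilities that satisfies
(D2). Let $H_Q$ be its retained graph, and let $\mu(Q):=\E\nu(H_Q)\le Z$.

\subsection{Fitting a record to a realization}

Fix $T$. In this subsection we suppress the state indices and write
$\nu=\nu(\G(T))$.

\paragraph{A product-form matching.}
As in~\cite{AZM18}, we regularize by entropy. Let $y$ maximize the concave
function
\[
 \phi(y):=\sum_ey_e\bigl(1+\log(2^L/y_e)\bigr)
\]
over the fractional matchings of $\G(T)$. Write $|y|=\sum_ey_e\le\nu$. The
maximizer is positive on every edge, because the derivative at zero is infinite.
The Karush--Kuhn--Tucker conditions give
$\log(2^L/y_{iv})=\alpha_i+\beta_v$, with nonnegative multipliers for the vertex
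constraints. Putting $a_i=2^Le^{-\alpha_i}$ and $b_v=e^{-\beta_v}$, we have
\begin{equation}\label{eq:product}
 y_{iv}=a_ib_v,\qquad 0<a_i\le2^L,\qquad 0<b_v\le1,\qquad
 b_v<1\ \Longrightarrow\ \sum_iy_{iv}=1.
\end{equation}
Compare $y$ with a maximum matching, and use the tangent bound
$x(1+\log(1/x))\le x\log\Delta+1/\Delta$. This gives
\[
 \nu(1+L\log2)\le\phi(y)\le|y|L\log2+\nu\log\Delta+|E(\G(T))|/\Delta.
\]
Averaging over $T$ and using $\E|E(\G)|\le\Delta Z$, we obtain
\begin{equation}\label{eq:yvalue}
 \E|y|\ge\Bigl(1-\frac{\log\Delta}{L\log2}\Bigr)Z\ge(1-\eta)Z.
\end{equation}

\paragraph{Greedy labeling.}
Initially all resources are unlabeled. Let $K_i$ denote the current set of
unlabeled neighbors of $i$. Run phases $\ell=2L,2L-1,\dots,1$. In phase $\ell$,
as long as some request satisfies
\[
 |K_i|>s\qquad\text{and}\qquad a_i|K_i|\ge2^\ell,
\]
select the first such request, record $(i,T_i,\ell)$, and give label $\ell$ to
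all of $K_i$. Call this set a \emph{block} of phase $\ell$. Resources that are
never labeled get label $0$. A request is selected at most once, so the result
is a record $Q(T)$. The labels are exactly those that $Q(T)$ defines.

\begin{lemma}[Fitting]\label{lem:fit}
For every $T$, the record $Q=Q(T)$ satisfies $|Q|\le2\nu/s$, and the expectation
of $\nu(H_Q)$ over the menu randomness is at least $|y|-6\eta\nu$.
\end{lemma}

\begin{proof}
If $K$ is a block of phase $\ell$ created by request $i$, then
\begin{equation}\label{eq:block}
 \sum_{v\in K}b_v\le\frac1{a_i}\le2^{-\ell}|K|\le\frac{|K|}2.
\end{equation}
So at least half of $K$ has $b_v<1$ and is saturated by $y$. At most $\nu$
resources are saturated, and the blocks are disjoint. Thus $\sum_K|K|\le2\nu$,
and $|Q|\le2\nu/s$.

Next, every edge with $r_i(v)>s$ satisfies
\begin{equation}\label{eq:rank}
 a_ir_i(v)<2^{h(v)+1}.
\end{equation}
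If $h(v)=2L$, this follows from $a_ir_i(v)\le2^L\Delta\le2^{2L}$. Otherwise,
$|K_i|=r_i(v)$ at the end of phase $h(v)+1$, and \eqref{eq:rank} is the stopping
condition of that phase. Combining \eqref{eq:product}, \eqref{eq:block} and
\eqref{eq:rank},
\[
 \sum_{(i,v):\,r_i(v)>s}y_{iv}^2r_i(v)
 \le\sum_v2^{h(v)+1}b_v\sum_iy_{iv}
 \le2|y|+\sum_K2|K|\le6\nu.
\]
Here $2|y|$ accounts for the resources with label $0$.

Let $U,D$ come from the canonical cover of $H_Q$. Since $y$ is a fractional
matching, $|y|\le\nu(H_Q)+\sum_{i\in U,v\in D}y_{iv}$. An edge with $r_i(v)\le s$
is always retained, so it never lies in $U\times D$. Cauchy--Schwarz and
Lemma~\ref{lem:uncovered} give
\[
 \E\sum_{i\in U,\,v\in D}y_{iv}
 \le\Bigl(\E\sum_{i\in U}\pi_i(D)\Bigr)^{1/2}
 \Bigl(\sum_{r_i(v)>s}\frac{y_{iv}^2}{\pi_{iv}}\Bigr)^{1/2}
 \le\sqrt{6\nu\cdot6\eta^2\nu}=6\eta\nu. \qedhere
\]
\end{proof}

\subsection{Passing to a fresh realization}

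\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We use a sample-compression argument in the style of~\cite{LW86}. For a fixed
record $Q$, let $H_Q'$ be $H_Q$ with the requests named in $Q$ deleted, and put
$f_Q(T):=\E[\nu(H'_Q)\mid T]$. By Lemma~\ref{lem:fit}, \eqref{eq:yvalue} and
$2/s\le\eta$,
\begin{equation}\label{eq:train}
 \E f_{Q(T)}(T)\ge(1-7\eta)Z-2Z/s\ge(1-8\eta)Z.
\end{equation}

Say that $Q$ \emph{occurs} if $T_i=t$ for all $(i,t,\ell)\in Q$. For fixed $Q$,
this event is independent of $f_Q(T)$. Jensen's inequality and \eqref{eq:mgf}
give $\E e^{\eta f_Q(T)}\le\exp((e^\eta-1)\mu(Q))$. Therefore
\begin{align*}
 \E\sum_Q\one\{Q\text{ occurs}\}\,q^{|Q|}
 e^{\eta f_Q(T)-(e^\eta-1)\mu(Q)}
 &\le\prod_i\bigl(1+2Lq\Pr[\Gamma_i(T_i)\ne\varnothing]\bigr)\\
 &\le\exp\bigl(2Lq\,\E|E(\G)|\bigr)\le e^{\eta^2Z}.
\end{align*}
The record $Q(T)$ always occurs. Keeping only its term and applying Jensen's
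inequality gives
\[
 \eta\,\E f_{Q(T)}(T)
 \le(e^\eta-1)\E\mu(Q(T))+\log(1/q)\,\E|Q(T)|+\eta^2Z.
\]
Now use $e^\eta-1\le\eta+\eta^2$, $\mu\le Z$, and
$\log(1/q)\,\E|Q(T)|\le2\eta^2Z$. The right side is at most
$\eta\,\E\mu(Q(T))+4\eta^2Z$. With \eqref{eq:train}, this yields
$\E\mu(Q(T))\ge(1-12\eta)Z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:optimal}]
Fix an instance and $0<\eps\le1/2$. By Theorem~\ref{thm:derived}(a), for some
$k_0=O(\eps^{-4})$ the simulation rule of size $k_0$ for a maximum-matching
benchmark has value $Z'\ge(1-\eps/2)Z$.

Its retained graph is itself a product-arrival instance, in which request $i$
draws $(T_i,S_i)$ and has neighborhood $S_i$. Neighborhoods have at most $k_0$
elements, and the expected number of edges is at most $k_0Z\le2k_0Z'$. Apply
Proposition~\ref{prop:rank} to this instance with $\Delta=2k_0$ and
$\eta=\eps/24$, and fix a record whose value is at least the average.

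Each request can perform both steps using only its own state and private
randomness. Their composition is thus a menu rule for the original instance. It
has size $O(\eps^{-2}\log(1/\eps))$ and value at least
$(1-\eps/2)^2Z\ge(1-\eps)Z$. Taking $\eps=C\sqrt{(\log k)/k}$ for a large
constant $C$ proves the bound when this $\eps$ is at most $1/2$. The remaining
values of $k$ are covered by doubling $C$.
\end{proof}

\section{Switched hub instances: the lower bounds}\label{app:lower}

One construction proves both the lower bound in Theorem~\ref{thm:optimal} and
Theorem~\ref{thm:derived}(b). Fix an integer $d\ge4$, and put
\[
 m:=2^d,\qquad N:=m^d,\qquad
 \mathcal B:=\{0,\dots,m-1\}^d,\qquad
 \mathcal A:=\{0,\dots,2m-1\}^d.
\]
Thus $|\mathcal B|=N$ and $|\mathcal A|=mN$.

\subsection{Induced matchings from threshold tests}

For $\bx,\bq\in\mathcal B$, both $\|\bx\|^2$ and $\langle\bq,\bx\rangle$ are
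integers in $[0,m^3)$. Hence there are integers $0\le r,b<m^3$ for which
\[
 \mathcal P:=\{(\bx,\bq)\in\mathcal B^2:\|\bx\|^2=r,\
 \langle\bq,\bx\rangle=b\}
 \qquad\text{has}\qquad|\mathcal P|\ge N^2/m^6.
\]
Call $\bp\in\mathcal A$ and $\bq\in\mathcal B$ \emph{linked} if
$\|\bp-\bq\|^2=r$. Given $\bx$, call $\bp$ \emph{needy} if
$\langle\bp,\bx\rangle\ge b+r$, and call $\bq$ \emph{open} if
$\langle\bq,\bx\rangle\le b$. The following is a version of the sphere argument
of~\cite{Beh46,AMS12}.

\begin{lemma}\label{lem:geometry}
Let $\|\bx\|^2=r$. If a needy $\bp$ is linked to an open $\bq$, then
$\bp=\bq+\bx$. Conversely, if $(\bx,\bq)\in\mathcal P$, then $\bq$ is open, and
$\bq+\bx\in\mathcal A$ is needy and linked to $\bq$.
\end{lemma}

\begin{proof}
For the first claim,
$\|\bp-\bq-\bx\|^2=2r-2\langle\bp-\bq,\bx\rangle\le0$. The second follows by
substitution.
\end{proof}

\subsection{The instance}

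The instance has a parameter $K\in\{1,N\}$. Put $h:=m^6N$ and $W:=m^4h^2$. All
presence events below are independent.

\begin{itemize}
\item \textbf{Column classes.}
Each $\bq\in\mathcal B$ has $N$ resources called \emph{columns}, and a
\emph{pool} of $mb$ further resources. Each column has a \emph{dedicated}
request, adjacent only to it and present with probability $1-1/N$. The column is
\emph{vacant} if that request is absent.

\item \textbf{Hub classes.}
Each $\bp\in\mathcal A$ has a pool of $m(b+r)$ resources and $K$ always-present
requests called \emph{hubs}. Each hub has a private resource. That resource has
a dedicated request, adjacent only to it and present with probability $1/K$. The
hub is \emph{displaced} if that request is present. A hub is adjacent to its
private resource, to the pool of its class, and to all columns of the classes
linked to $\bp$.

\item \textbf{Switches.}
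For each $j\in\{1,\dots,d\}$ and $\ell\in\{0,\dots,d-1\}$, switch $(j,\ell)$ has
$W$ resources and $2W$ requests of its own. Each of these requests is present
with probability $1/2$ and is adjacent to exactly those $W$ resources.

\item \textbf{Helpers.}
For each class of either kind, with index vector $\bc$, and each switch
$(j,\ell)$, there are $m2^\ell c_j$ always-present \emph{helpers}. They are
adjacent to the resources of the switch and to the pool of the class. Helpers of
a column class are also adjacent to the columns of that class.
\end{itemize}

There are at most $m^2N$ classes. Each has at most $2dm^3\le m^4$ helpers, so
there are at most $h$ helpers in total. Counting resources gives
\begin{equation}\label{eq:size}
 \nu(\G)\le|V|\le d^2W+N^2+mNK+2m^6N\le m^{18}N^2.
\end{equation}

\paragraph{The displayed vector.}
A switch is \emph{on} if at least $W+h$ of its own requests are present, and
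\emph{off} if at most $W-h$ are present. Every value of $\mathrm{Bin}(2W,1/2)$
has probability at most $W^{-1/2}$. So the probability that some switch is
neither on nor off is at most $2d^2h/\sqrt W=2d^2/m^2\le1/2$.

If every switch is on or off, the switches \emph{display} the vector
$\bx\in\mathcal B$ in which bit $\ell$ of $x_j$ is $1$ exactly when switch
$(j,\ell)$ is on. By symmetry all vectors are equally likely, so
\begin{equation}\label{eq:display}
 \frac1{2N}\le\Pr[\bx\text{ is displayed}]\le\frac1N
 \qquad(\bx\in\mathcal B).
\end{equation}

A class is \emph{crowded} if it has more than $m$ vacant columns or more than
$m$ displaced hubs. This has probability at most $1/(m+1)!$. Since $d\ge4$, the
probability that some class is crowded is at most $m^2N/(m+1)!\le1/2$.

Let $\mathcal E$ be the event that no class is crowded and the switches display
some $\bx$ with $\|\bx\|^2=r$. On $\mathcal E$, call an edge \emph{critical} if
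it joins a displaced hub of a needy class to a vacant column of an open class.
Outside $\mathcal E$, no edge is critical.

\subsection{Critical edges cannot be replaced}

\begin{lemma}\label{lem:certificate}
On $\mathcal E$, there are a matching $M_0$ of $\G$ and a vertex set $C_0$ with
$|C_0|=|M_0|$ such that $C_0$ covers every noncritical edge, and $M_0$ matches
no endpoint of a critical edge.
\end{lemma}

\begin{proof}
We build $M_0$ in four steps, and put exactly one endpoint of each chosen edge
in $C_0$.
\begin{enumerate}
\item Match each present dedicated request to its resource, and put the resource
in $C_0$. Match each hub that is not displaced to its private resource, and put
the hub in $C_0$.

\item If a switch is on, match all its resources to its own requests, and put
the resources in $C_0$. If it is off, match its own present requests and all its
helpers to its resources, and put these requests in $C_0$. They fit because
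there are at most $h$ helpers. Call the helpers of switches that are on
\emph{stranded}. A class with index $\bc$ has exactly
$m\langle\bc,\bx\rangle$ stranded helpers.

\item An open column class has at most $mb$ stranded helpers. Match them into
its pool, and put them in $C_0$. Any other column class has at least $mb+m$
stranded helpers and at most $m$ vacant columns. Match its whole pool and all
its vacant columns to stranded helpers, and put these resources in $C_0$.

\item A needy hub class has at least $m(b+r)$ stranded helpers. Match its whole
pool to them, and put the pool in $C_0$. Any other hub class has at most
$m(b+r)-m$ stranded helpers and at most $m$ displaced hubs. Match all of these
into its pool, and put them in $C_0$.
\end{enumerate}
Displaced hubs of needy classes and vacant columns of open classes are left
unmatched. It remains to check the edges of present requests outside $C_0$.

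Dedicated requests, and the own requests of switches that are on, have all their
neighbors in $C_0$. A helper outside $C_0$ is stranded and belongs to a needy hub
class or to a column class that is not open. Its switch resources, its pool and
any adjacent columns are then all in $C_0$. A hub outside $C_0$ is displaced and
belongs to a needy class. Its private resource and its pool are in $C_0$, and so
is every column except the vacant columns of open classes. Thus only critical
edges are uncovered.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $J$ be the expected number of edges between hubs and columns that a menu
rule retains. If $J\le KN^3/(60m^6)$, then
\[
 \E\nu(H)\le\Bigl(1-\frac1{60m^{24}N}\Bigr)\E\nu(\G).
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of column classes that meet a critical edge, and let $Y$
be the number of critical edges in $H$. By Lemma~\ref{lem:geometry}, choosing one
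critical edge at each such class gives a matching. On $\mathcal E$,
Lemma~\ref{lem:certificate} therefore gives $\nu(\G)\ge|M_0|+X$ and
$\nu(H)\le|M_0|+Y$. Outside $\mathcal E$ we have $X=Y=0$. Hence
$\nu(\G)-\nu(H)\ge X-Y$ in every realization.

Fix $(\bx,\bq)\in\mathcal P$, and consider the following independent events:
\begin{itemize}
\item the switches display $\bx$;
\item column class $\bq$ has exactly one vacant column;
\item hub class $\bq+\bx$ has exactly one displaced hub;
\item no other class is crowded.
\end{itemize}
Their probabilities are at least $1/(2N)$, $1/e$, $1/e$ and $1/2$. Together they
imply that class $\bq$ meets a critical edge. Summing over $\mathcal P$,
\[
 \E X\ge\frac{N^2}{m^6}\cdot\frac1{4e^2N}\ge\frac N{30m^6}.
\]

Now fix an edge from a hub of class $\bp$ to a column of class $\bq$. It can be
critical only if $\bp-\bq$ is displayed, the column is vacant, and the hub is
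displaced. By \eqref{eq:display}, this has probability at most $1/(N^2K)$. A hub
has only one state, so its menu is independent of all arrivals. Thus
\[
 \E Y\le\frac J{N^2K}\le\frac N{60m^6}.
\]
The expected loss is at least $N/(60m^6)$, and \eqref{eq:size} completes the
proof.
\end{proof}

\subsection{Choosing the parameters}

For $\gamma\in\{2,3\}$ and $k\ge2$, let $d\ge4$ be the least integer for which
\begin{equation}\label{eq:choose}
 k\le\frac{N^\gamma}{60m^7}=\frac{2^{\gamma d^2-7d}}{60}.
\end{equation}
Then $d=O(\sqrt{\log k})$, and minimality gives $N\le k^{1/\gamma}2^{O(d)}$. The
loss in Lemma~\ref{lem:loss} is therefore at least
$k^{-1/\gamma}e^{-O(\sqrt{\log k})}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:optimal}]
Take $\gamma=2$ and $K=1$. There are $mN$ hubs, so every rule of size $k$ has
$J\le kmN\le N^3/(60m^6)$ by \eqref{eq:choose}. Apply Lemma~\ref{lem:loss}.
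\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}(b)]
Take $\gamma=3$ and $K=N$. Let $M^\star$ be a maximum matching that matches every
present dedicated request. One exists, because an unmatched dedicated request can
take its resource from that resource's partner without changing the size of the
matching.

In $M^\star$, hubs use only columns that are vacant, and the expected number of
vacant columns is $N$. Each simulated partner of a hub has the same distribution
as its partner in $M^\star$. The simulation rule thus has
$J\le kN\le KN^3/(60m^6)$ by \eqref{eq:choose}. Apply Lemma~\ref{lem:loss}.
\end{proof}

\end{document}
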